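# The Quadrupole Moment to the Fourth-and-a-half post-Newtonian Order: All Quadratic Couplings from Source to Canonical Moments

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the multipolar-post-Minkowskian formalism, the canonical moments of an isolated system differ from its source moments by non-linear couplings that involve four families of gauge moments. These couplings have so far been computed one at a time, up to the fourth post-Newtonian (4PN) order for the mass quadrupole. We obtain their whole quadratic part in closed form, for every mass and current multipole and to all orders in $1/c$. The retarded integrals reduce to a residue at the origin, which we evaluate for arbitrary multipole ranks. This fixes the 2.5PN, 3.5PN and 4.5PN terms of all canonical moments. We display the mass quadrupole at 4.5PN order, and the mass octupole and current quadrupole at 3.5PN order. These are the source-to-canonical relations that were missing for the 4.5PN energy flux on generic orbits.

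## I. Overview and result

The multipolar-post-Minkowskian (MPM) formalism [1,2] describes the field outside an isolated system in two equivalent ways. The first uses source moments $\{I_L,J_L\}$ and gauge moments $\{W_L,X_L,Y_L,Z_L\}$, all known as integrals over the system [3]. The second uses only the canonical moments $\{M_L,S_L\}$, from which the waveform is computed. The link between the two,
$$M_L=I_L+G\,M_{2\,L}+O(G^2),\qquad S_L=J_L+G\,S_{2\,L}+O(G^2),$$
has to be extended at each new PN order.

For the mass quadrupole, this link was found at 2.5PN order in [4] and at 3.5PN order in [6]. Blanchet, Faye and Larrouturou [8] added the cubic 4PN term. The leading 2.5PN corrections to $M_{ijk}$, $S_{ij}$, $M_{ijkl}$ and $S_{ijk}$ are given in [5,7]. It was noted in [9] that the 4.5PN term of $M_{ij}$ is quadratic and instantaneous. It drops out of the flux for circular orbits and, to our knowledge, has not been computed.

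That term is needed for the 4.5PN waveform and for the flux on generic orbits. The radiation reaction is now known at this order in harmonic coordinates [10]. The $G^4$ scattering waveform has been obtained to relative 6PN order by worldline methods [11], but has been compared with MPM results [12] only through 3.5PN order.

In this paper we solve the quadratic problem for all multipoles at once. Let $\mathcal R[f]$ be the coefficient of $1/r$ in the expansion of the spherical average of $f$ when $r\to0$ at fixed $t$. We prove that, for every $\ell\geqslant2$ and with $c=1$,
$$
\begin{aligned}
M_{2\,L}&=\frac{2\ell+1}{4}\,\mathcal R\Big[\hat x_L\Big(\Omega^{00}+\Omega^{aa}-\frac{4\,x_a\partial_t\Omega^{0a}}{\ell+1}+\frac{2\,x_ax_b\partial_t^2\Omega^{ab}}{(\ell+1)(\ell+2)}\Big)\Big],\\
S_{2\,L}&=\frac{2\ell+1}{4}\,\varepsilon_{ab\langle i_\ell}\,\mathcal R\Big[x_{L-1\rangle}\,x_a\Big(\Omega^{0b}-\frac{x_d\,\partial_t\Omega^{bd}}{\ell+2}\Big)\Big].
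\end{aligned}\tag{1.1}
$$
Here $\Omega^{\mu\nu}$ is the product of linearized fields given in (2.3). The symbol $L$ stands for $\ell$ indices, and hats or angular brackets denote the symmetric trace-free (STF) projection.

The residues are evaluated for arbitrary ranks in Sec. IV. They obey a selection rule: two moments of ranks $p$ and $q$ contribute only if, for one of their two orderings, $0\leqslant p+\ell-q\leqslant4$.

We work in the center-of-mass frame and write $(n)$ for $n$ time derivatives. Let $M^{\rm 4PN}_{ij}$ be the right-hand side of Eq. (1.1) of [8]. The mass quadrupole is then
$$
\begin{aligned}
M_{ij}={}&M^{\rm 4PN}_{ij}+\frac{4G}{c^9}\,\underset{ij}{\rm STF}\Big\{
\tfrac1{54}W^{(6)}_{ab}I_{ijab}+\tfrac1{189}W^{(5)}_{ab}I^{(1)}_{ijab}+\tfrac4{35}W^{(5)}_{ia}W_{ja}\\
&-\tfrac8{21}W^{(5)}_aW_{ija}-\tfrac{10}{21}W^{(4)}_aW^{(1)}_{ija}-\tfrac2{21}W^{(3)}_aW^{(2)}_{ija}-\tfrac{62}{189}W^{(4)}_aY_{ija}-\tfrac2{27}W^{(3)}_aY^{(1)}_{ija}\\
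&-\tfrac{44}3W^{(4)}X_{ij}-\tfrac{62}3W^{(3)}X^{(1)}_{ij}-6W^{(2)}X^{(2)}_{ij}+\tfrac{16}3W^{(4)}_iX_j+4W^{(3)}_iX^{(1)}_j\\
&+\tfrac{23}{162}Y^{(5)}_{ab}I_{ijab}+\tfrac{35}{324}Y^{(4)}_{ab}I^{(1)}_{ijab}+\tfrac1{324}Y^{(3)}_{ab}I^{(2)}_{ijab}+\tfrac1{189}Y^{(5)}_{iab}I_{jab}\\
&+\tfrac{20}{21}Y^{(4)}_aW_{ija}+\tfrac{10}{21}Y^{(3)}_aW^{(1)}_{ija}-\tfrac27Y^{(2)}_aW^{(2)}_{ija}+\tfrac23Y^{(4)}_{ia}W_{ja}+\tfrac8{21}Y^{(3)}_{ia}W^{(1)}_{ja}\\
&-\tfrac23Y^{(3)}_aY_{ija}-\tfrac29Y^{(2)}_aY^{(1)}_{ija}-\tfrac23Y^{(3)}_{ia}Y_{ja}+16Y^{(3)}_iX_j+12Y^{(2)}_iX^{(1)}_j-\tfrac43Y^{(3)}_{ij}X\\
&-\tfrac{23}{63}X^{(5)}_aI_{ija}-\tfrac{22}{189}X^{(4)}_aI^{(1)}_{ija}+\tfrac5{189}X^{(3)}_aI^{(2)}_{ija}-\tfrac2{35}X^{(5)}_{ia}I_{ja}\\
&+\tfrac23X^{(4)}W_{ij}+\tfrac23X^{(3)}W^{(1)}_{ij}-\tfrac43X^{(4)}_iW_j+\tfrac23X^{(3)}Y_{ij}-\tfrac5{21}Z^{(4)}_aJ_{ija}+\tfrac{16}{21}J^{(4)}_{ia}Z_{ja}\\
&-\tfrac{61}{324}I^{(6)}_{ab}W_{ijab}-\tfrac{79}{324}I^{(5)}_{ab}W^{(1)}_{ijab}-\tfrac5{84}I^{(4)}_{ab}W^{(2)}_{ijab}+\tfrac5{756}I^{(3)}_{ab}W^{(3)}_{ijab}\\
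&-\tfrac{26}{567}I^{(6)}_{iab}W_{jab}-\tfrac{20}{567}I^{(5)}_{iab}W^{(1)}_{jab}+\tfrac{65}{504}I^{(5)}_{ab}Y_{ijab}+\tfrac{20}{189}I^{(4)}_{ab}Y^{(1)}_{ijab}+\tfrac{11}{1512}I^{(3)}_{ab}Y^{(2)}_{ijab}\\
&+\tfrac2{63}I^{(5)}_{iab}Y_{jab}-\tfrac{166}{105}I^{(5)}_{ia}X_{ja}-\tfrac{50}{21}I^{(4)}_{ia}X^{(1)}_{ja}-\tfrac87I^{(3)}_{ia}X^{(2)}_{ja}+\tfrac2{63}I^{(5)}_{ija}X_a\\
&+\varepsilon_{iab}\Big[\tfrac1{21}W^{(5)}_{ad}J_{jbd}+\tfrac{32}{27}W^{(4)}_aZ_{jb}+\tfrac{20}{27}W^{(3)}_aZ^{(1)}_{jb}+\tfrac5{126}Y^{(4)}_{ad}J_{jbd}-\tfrac1{126}Y^{(3)}_{ad}J^{(1)}_{jbd}\\
&\qquad+\tfrac83Y^{(3)}_aZ_{jb}+\tfrac{20}9Y^{(2)}_aZ^{(1)}_{jb}-\tfrac23Y^{(3)}_{ja}Z_b+\tfrac4{27}X^{(4)}_aJ_{jb}-\tfrac8{27}X^{(3)}_aJ^{(1)}_{jb}\\
&\qquad+\tfrac2{63}Z^{(5)}_{ad}I_{jbd}+\tfrac23Z^{(4)}_aW_{jb}-\tfrac{61}{252}I^{(5)}_{ad}Z_{jbd}-\tfrac{25}{63}I^{(4)}_{ad}Z^{(1)}_{jbd}-\tfrac{11}{84}I^{(3)}_{ad}Z^{(2)}_{jbd}\\
&\qquad+\tfrac2{63}I^{(5)}_{jad}Z_{bd}-\tfrac{52}{189}J^{(5)}_{ad}W_{jbd}-\tfrac{40}{189}J^{(4)}_{ad}W^{(1)}_{jbd}+\tfrac4{21}J^{(4)}_{ad}Y_{jbd}+\tfrac89J^{(4)}_{ja}X_b\Big]\Big\}\\
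&+O(c^{-10}).
\end{aligned}\tag{1.2}
$$
The mass octupole is
$$
\begin{aligned}
M_{ijk}={}&I_{ijk}+\frac{4G}{c^5}\,\underset{ijk}{\rm STF}\Big\{W^{(2)}I_{ijk}-W^{(1)}I^{(1)}_{ijk}+3Y^{(1)}_iI_{jk}\Big\}\\
&+\frac{4G}{c^7}\,\underset{ijk}{\rm STF}\Big\{-\tfrac7{27}W^{(4)}_aI_{ijka}+\tfrac5{54}W^{(3)}_aI^{(1)}_{ijka}+\tfrac83W^{(3)}W_{ijk}+2W^{(2)}W^{(1)}_{ijk}\\
&-2W^{(3)}_iW_{jk}+2W^{(2)}Y_{ijk}-\tfrac{28}{27}Y^{(3)}_aI_{ijka}-\tfrac{11}{36}Y^{(2)}_aI^{(1)}_{ijka}+\tfrac1{12}Y^{(1)}_aI^{(2)}_{ijka}\\
&-\tfrac5{18}Y^{(3)}_{ia}I_{jka}-6Y^{(2)}_iW_{jk}-\tfrac13X^{(3)}I_{ijk}+X^{(3)}_iI_{jk}\\
&+\tfrac{25}{18}I^{(4)}_{ia}W_{jka}+\tfrac56I^{(3)}_{ia}W^{(1)}_{jka}-I^{(3)}_{ia}Y_{jka}-6I^{(3)}_{ij}X_k\\
&+\varepsilon_{iab}\Big[-\tfrac12W^{(3)}_aJ_{jkb}+\tfrac34Y^{(2)}_aJ_{jkb}-\tfrac34Y^{(1)}_aJ^{(1)}_{jkb}-\tfrac12Z^{(3)}_aI_{jkb}-2I^{(3)}_{ja}Z_{kb}\Big]\Big\}+O(c^{-8}),
\end{aligned}\tag{1.3}
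$$
and the current quadrupole is
$$
\begin{aligned}
S_{ij}={}&J_{ij}+\frac{4G}{c^5}\,\underset{ij}{\rm STF}\Big\{\tfrac32Y^{(1)}_iJ_j-W^{(1)}J^{(1)}_{ij}+\varepsilon_{iab}\Big[\tfrac12I^{(3)}_{ja}W_b-Y^{(2)}_aI_{jb}+\tfrac12Y^{(1)}_aI^{(1)}_{jb}\Big]\Big\}\\
&+\frac{4G}{c^7}\,\underset{ij}{\rm STF}\Big\{\tfrac1{14}W^{(3)}_aJ^{(1)}_{ija}+\tfrac73W^{(3)}Z_{ij}+2W^{(2)}Z^{(1)}_{ij}-\tfrac12W^{(3)}_iZ_j\\
&-\tfrac5{12}Y^{(3)}_aJ_{ija}-\tfrac{13}{56}Y^{(2)}_aJ^{(1)}_{ija}+\tfrac5{56}Y^{(1)}_aJ^{(2)}_{ija}+\tfrac2{21}Y^{(3)}_{ia}J_{ja}-\tfrac32Y^{(2)}_iZ_j\\
&-\tfrac13X^{(3)}J_{ij}+\tfrac12X^{(3)}_iJ_j+\tfrac5{42}Z^{(4)}_aI_{ija}-\tfrac16I^{(4)}_{ia}Z_{ja}-\tfrac1{14}I^{(3)}_{ia}Z^{(1)}_{ja}-\tfrac37J^{(4)}_{ia}W_{ja}\\
&+\varepsilon_{iab}\Big[-\tfrac12W^{(3)}_aY_{jb}+\tfrac5{42}Y^{(4)}_{ad}I_{jbd}+\tfrac2{63}Y^{(3)}_{ad}I^{(1)}_{jbd}+\tfrac13Y^{(3)}_aW_{jb}+\tfrac13Y^{(3)}_{ja}W_b\\
&\qquad-\tfrac32Y^{(2)}_aY_{jb}-\tfrac13X^{(4)}_aI_{jb}+\tfrac16X^{(3)}_aI^{(1)}_{jb}-\tfrac13Z^{(3)}_aJ_{jb}\\
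&\qquad-\tfrac5{24}I^{(5)}_{ad}W_{jbd}-\tfrac5{28}I^{(4)}_{ad}W^{(1)}_{jbd}-\tfrac1{56}I^{(3)}_{ad}W^{(2)}_{jbd}-\tfrac1{42}I^{(5)}_{jad}W_{bd}\\
&\qquad+\tfrac{95}{504}I^{(4)}_{ad}Y_{jbd}+\tfrac{17}{168}I^{(3)}_{ad}Y^{(1)}_{jbd}-\tfrac56I^{(4)}_{ja}X_b-\tfrac12I^{(3)}_{ja}X^{(1)}_b\Big]\Big\}+O(c^{-8}).
\end{aligned}\tag{1.4}
$$
The $1/c^9$ terms of (1.2) and the $1/c^7$ terms of (1.3)–(1.4) are new. With the 2.5PN relations of [7], they complete the source-to-canonical step of the 4.5PN flux. The source moments and the canonical-to-radiative relations at that order are separate problems, which we do not treat.

Like [8], we use the three-dimensional finite-part regularization. In dimensional regularization the 2.5PN and 3.5PN terms of $M_{ij}$ are unchanged, while the cubic 4PN term differs [9]. We have not carried out the $d$-dimensional version of our calculation.

Several ingredients are borrowed. Our starting point is the commutator construction of [5,8]. The split of a retarded wave into singular and regular parts is Dirac's [13]. Part (iii) of our Lemma 1 is closely related to the absence of poles in the quadratic metric, proved in [14]. The operator of Lemma 2 extends the derivative on the complex null cone of Bargmann and Todorov [15].

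Section II states the results we take from the literature. Section III proves (1.1). Section IV evaluates it for all ranks and derives (1.2)–(1.4). Appendix A translates the extraction formulas of [8] into the form used here, and Appendix B gives a second way of evaluating the residues.

## II. The multipolar-post-Minkowskian expansion

We set $c=1$ until Sec. IV D and use the signature $(-+++)$. The moments are smooth and constant in the remote past. Multipole series are treated term by term.

### A. The linearized field

The linearized gothic metric is $h^{\mu\nu}+\partial\varphi^{\mu\nu}$, where
$$\partial\varphi^{\mu\nu}\equiv\partial^\mu\varphi^\nu+\partial^\nu\varphi^\mu-\eta^{\mu\nu}\partial_\rho\varphi^\rho .$$
Here $h^{\mu\nu}$ is Thorne's canonical solution [16], built from $I_L$ and $J_L$, and $\varphi^\mu$ is built from the gauge moments.

STF tensors are spanned by powers of complex null vectors. It is therefore enough to consider a moment of rank $p$ of the form $\mathrm A(t)\,\alpha_{i_1}\cdots\alpha_{i_p}$, with $\boldsymbol\alpha^2=0$. Let $a$ be the time derivative acting on $\mathrm A$, and put
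$$u=\boldsymbol\alpha\cdot\mathbf x,\qquad \mathbf y=\mathbf x\times\boldsymbol\alpha,\qquad \psi_n=\Big(-\frac1r\partial_r\Big)^n\frac{\mathrm A(t-r)}{r}.$$
Since $(-\boldsymbol\alpha\cdot\nabla)^n\psi_0=u^n\psi_n$, the fields (2.5)–(2.6) of [8] equal $4/p!$ times
$$
\begin{aligned}
I:&\quad h^{00}=-u^p\psi_p,\qquad h^{0i}=-a\,\alpha_iu^{p-1}\psi_{p-1},\qquad h^{ij}=-a^2\alpha_i\alpha_ju^{p-2}\psi_{p-2},\\
J:&\quad h^{0i}=\tfrac p{p+1}\,y_iu^{p-1}\psi_p,\qquad h^{ij}=\tfrac{2p}{p+1}\,a\,\alpha_{(i}y_{j)}u^{p-2}\psi_{p-1},\\
W:&\quad\varphi^0=u^p\psi_p,\qquad\qquad\quad\ X:\quad\varphi^i=-\partial_i(u^p\psi_p),\\
Y:&\quad\varphi^i=\alpha_iu^{p-1}\psi_{p-1},\qquad Z:\quad\varphi^i=-\tfrac p{p+1}\,y_iu^{p-1}\psi_p .
\end{aligned}\tag{2.1}
$$
The families $J,Y,Z$ start at $p=1$, and components that would contain a negative power of $u$ are absent.

Replacing $\mathrm A(t-r)$ by $\frac12[\mathrm A(t-r)\pm\mathrm A(t+r)]$ defines the singular part (upper sign) and the regular part (lower sign) of each field. Leaving the factor $\mathrm A(t)$ implicit,
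$$
\psi^{\rm S}_n=\frac{(2n-1)!!}{r^{2n+1}}\Big[1-\frac{a^2r^2}{2(2n-1)}+O(r^4)\Big],\qquad
\psi^{\rm R}_n=\frac{(-)^{n+1}a^{2n+1}}{(2n+1)!!}\,\tau_n .\tag{2.2}
$$
The function $\tau_n$ is smooth, equals $1$ at the origin, and obeys $\partial_i\tau_n=a^2x_i\tau_{n+1}/(2n+3)$. The fields of $I$, $I_i$ and $J_i$ have no regular part, because of the conservation laws.

### B. The quadratic commutators

We use the following result of [8], Eqs. (3.21), (3.26)–(3.27) and (4.2). Define
$$
\begin{aligned}
\Omega^{\mu\nu}={}&-\partial_\rho\big[\varphi^\rho(h^{\mu\nu}+\partial\varphi^{\mu\nu})\big]+2\,\partial_\rho\varphi^{(\mu}h^{\nu)\rho}+\partial^\rho\varphi^\mu\partial_\rho\varphi^\nu\\
&+\tfrac12\eta^{\mu\nu}\big[\partial_\rho\varphi^\sigma\partial_\sigma\varphi^\rho-(\partial_\rho\varphi^\rho)^2\big].
\end{aligned}\tag{2.3}
$$
With $x^\mu\equiv(0,\mathbf x)$, define also
$$\Delta^\mu=-h^{\rho\sigma}\partial_{\rho\sigma}\varphi^\mu,\qquad \Theta^{\mu\nu}=2x^{(\mu}\Delta^{\nu)}-\eta^{\mu\nu}x^i\Delta^i .$$
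The sum of the two commutators of [8] is
$$
U^{\mu\nu}=-\underset{B=0}{\rm FP}\,\Box^{-1}_{\rm ret}\Big[\frac B{r^2}\Big(\frac r{r_0}\Big)^B\Big((B+1+2\,\mathbf x\cdot\nabla)\,\Omega^{\mu\nu}+\Theta^{\mu\nu}\Big)\Big].\tag{2.4}
$$
It is a retarded homogeneous wave, so that
$$U^{\mu\nu}=\sum_n\frac{(-)^n}{n!}\,\partial_N\Big[\frac{\mathcal F^{\mu\nu}_N(t-r)}r\Big],$$
with $\mathcal F^{\mu\nu}_N$ STF in $N$. For $\ell\geqslant2$, the quadratic corrections are
$$
\begin{aligned}
-4M_{2\,L}&=\mathcal F^{00}_L+\mathcal F^{aa}_L-\frac{4(2\ell+1)\,\dot{\mathcal F}^{0a}_{aL}}{(\ell+1)(2\ell+3)}+\frac{2(2\ell+1)\,\ddot{\mathcal F}^{ab}_{abL}}{(\ell+1)(\ell+2)(2\ell+5)},\\
-4S_{2\,L}&=\varepsilon_{ab\langle i_\ell}\Big[\mathcal F^{0b}_{L-1\rangle a}-\frac{(2\ell+1)\,\dot{\mathcal F}^{bd}_{L-1\rangle ad}}{(\ell+2)(2\ell+3)}\Big].
\end{aligned}\tag{2.5}
$$
This is Eq. (3.27) of [8], written in the form familiar from [3,17]; see Appendix A.

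## III. Relation between canonical and source/gauge moments

### A. The residue at the origin

By a *wave* we mean a finite sum of derivatives of functions $F(t-r)/r$. By a *bilinear* expression we mean a finite sum of products of two waves and a smooth function. Let $\boldsymbol{\mathcal L}=\mathbf x\times\nabla$. The definition of $\mathcal R$ gives
$$\mathcal R[\mathbf x\cdot\nabla f]=-\mathcal R[f],\qquad \mathcal R[\boldsymbol{\mathcal L}f]=0 .\tag{3.1}$$

**Lemma 1.**

(i) In a bilinear expression, only the products of one singular part and one regular part contribute to $\mathcal R$.

(ii) If $g$ is smooth and $P$ is a homogeneous harmonic polynomial of degree $n$, then
$$\mathcal R\big[g\,P(-\nabla)\psi^{\rm S}_0\big]=\frac{P(\nabla)g\,|_{\mathbf x=0}}{2n+1}.\tag{3.2}$$

(iii) If $f$ is bilinear, then $\mathcal R[r^2f]=0$.

*Proof.* A singular part is a smooth function divided by an odd power of $r$. A product of two singular parts, or of two regular parts, is thus a smooth function divided by an even power of $r$. Its spherical average contains only even powers of $r$. This proves (i).

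For (ii), note that $P(-\nabla)\psi^{\rm S}_0=P(\mathbf x)\psi^{\rm S}_n$. Taylor terms of $g$ of degree below $n$ are orthogonal to $P$ on the sphere. By (2.2), those of degree above $n$ give only powers higher than $1/r$. For the term $g_n$ of degree $n$, the average of $g_nP$ is $r^{2n}P(\nabla)g_n/(2n+1)!!$. Multiplying by the leading term of $\psi^{\rm S}_n$ gives (3.2).

For $r>0$, the Laplacian of $\psi_0^{\rm S}$ equals its second time derivative. Every singular wave is therefore a sum of terms of the type in (ii). Since $P(\nabla)(r^2g)$ vanishes at the origin when $P$ is harmonic, (iii) follows from (i) and (ii). ∎

### B. Closed form of the quadratic moments

**Theorem.** Equations (1.1) hold for all $\ell\geqslant2$.

*Proof.* The integral in (2.4) converges at infinity for $B$ near $0$, because the field is stationary in the remote past. Its poles come from the origin. There the integrand has an expansion in powers of $r$ without logarithms, so the poles are simple.

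The term proportional to $B^2$ therefore drops out. The term proportional to $B$ selects the coefficient of $r^{-3}$ in the spherical average of the integrand. Expanding the retarded kernel about the origin gives
$$U^{\mu\nu}=\sum_n\frac{(-)^n}{n!}\,\partial_N\Big[\frac1r\,\mathcal R\big[x_N\big((1+2\,\mathbf x\cdot\nabla)\Omega^{\mu\nu}+\Theta^{\mu\nu}\big)\big](t-r)\Big].$$
The sum is finite for each pair of moments. By Lemma 1(iii), its coefficients are already trace-free in $N$. Using (3.1) we obtain
$$\mathcal F^{\mu\nu}_N=-(2n+1)\,\mathcal R[x_N\Omega^{\mu\nu}]+\mathcal R[x_N\Theta^{\mu\nu}].\tag{3.3}$$

The tensor $\Theta^{\mu\nu}$ enters (2.5) only through the combinations
$$\Theta^{00}+\Theta^{aa}=0,\qquad x_a\Theta^{0a}=r^2\Delta^0,\qquad x_ax_b\Theta^{ab}=r^2x_a\Delta^a,$$
$$\varepsilon_{iab}x_a\Theta^{0b}=0,\qquad \varepsilon_{iab}x_ax_d\Theta^{bd}=r^2\varepsilon_{iab}x_a\Delta^b .$$
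None of them contributes, again by Lemma 1(iii). Inserting the first term of (3.3) into (2.5) gives (1.1). ∎

We now contract (1.1) with $\gamma_L$, where $\boldsymbol\gamma$ is a null vector. Let $s=-\partial_t$ act on the whole bilinear expression, and put
$$v=\boldsymbol\gamma\cdot\mathbf x,\qquad\mathbf z=(\boldsymbol\gamma\times\mathbf x)\,v^{\ell-1},\qquad s_1=\frac{2s}{\ell+1},\qquad s_2=\frac{2s^2}{(\ell+1)(\ell+2)},\qquad s_3=\frac s{\ell+2}.$$
Writing $K{:}\Omega=K_{\mu\nu}\Omega^{\mu\nu}$, we have
$$
\begin{aligned}
\gamma_LM_{2\,L}&=\tfrac{2\ell+1}4\,\mathcal R[K{:}\Omega],&& K_{00}=v^\ell,\quad K_{0i}=s_1x_iv^\ell,\quad K_{ij}=(\delta_{ij}+s_2x_ix_j)v^\ell,\\
\gamma_LS_{2\,L}&=\tfrac{2\ell+1}8\,\mathcal R[K{:}\Omega],&& K_{00}=0,\quad K_{0i}=z_i,\quad K_{ij}=2s_3\,x_{(i}z_{j)} .
\end{aligned}\tag{3.4}
$$
We call these two tensors $K_{\mu\nu}$ the mass kernel and the current kernel.

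### C. Reduction to a pairing with the singular field

Both residues in (3.4) vanish when $\Omega$ is replaced by $\partial\chi$, for any bilinear vector $\chi^\mu$. Indeed, by (3.1) and Lemma 1(iii), $K{:}\partial\chi$ has the same residue as
$$v^\ell\big\{[4s-2(\ell+1)s_1]\chi^0+2[ss_1-(\ell+2)s_2]\,\mathbf x\cdot\boldsymbol\chi\big\}\qquad\text{or}\qquad 2[s-(\ell+2)s_3]\,\mathbf z\cdot\boldsymbol\chi ,$$
and all three square brackets are zero.

Let $\zeta^\mu$ and $\xi^\mu$ be the singular and regular parts of $\varphi^\mu$. Let $H=h^{\rm R}+\partial\xi$ be the regular part of the full linearized metric. Define
$$\omega^{\mu\nu}[\varphi,h]=-\partial_\rho(\varphi^\rho h^{\mu\nu})+2\,\partial_\rho\varphi^{(\mu}h^{\nu)\rho}.$$
The terms of (2.3) with one singular and one regular factor add up to
$$\omega^{\mu\nu}[\xi,h^{\rm S}]+\omega^{\mu\nu}[\zeta,H]-\Big(\xi^\rho\partial_\rho\,\partial\zeta^{\mu\nu}+2\,\partial^{(\mu}\xi^{|\rho|}\partial_\rho\zeta^{\nu)}-\eta^{\mu\nu}\partial_\sigma\xi^\rho\partial_\rho\zeta^\sigma\Big).$$
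The expression in parentheses is $\partial\chi^{\mu\nu}$ with $\chi^\mu=\xi^\rho\partial_\rho\zeta^\mu$, so it can be dropped. It remains to move the derivatives off the singular factor.

**Lemma 2.** Let $\Psi$ be a singular wave and let $b$ be the time derivative acting on it. For a homogeneous polynomial $g$ of degree $n$,
$$\mathcal R[g\,\partial_i\Psi]=\mathcal R[(\mathcal D_ig)\,\Psi],\qquad \mathcal D_ig=-\frac{(2n-1)\,\partial_ig-x_i(\nabla^2-b^2)g}{2n+1}.\tag{3.5}$$

*Proof.* Take $\Psi=P(-\nabla)\psi^{\rm S}_0$ with $P$ harmonic of degree $j$, and let $P_i=\partial P/\partial k_i$. The polynomial $k_iP-\mathbf k^2P_i/(2j+1)$ is harmonic. Hence (3.2) gives, with everything evaluated at $\mathbf x=0$,
$$-\mathcal R[g\,\partial_i\Psi]=\frac1{2j+3}\Big[P(\nabla)\partial_ig-\frac{P_i(\nabla)\nabla^2g}{2j+1}\Big]+\frac{b^2P_i(\nabla)g}{(2j+1)(2j-1)} .$$
The first term requires $n=j+1$ and the second requires $n=j-1$. At the origin, $P_i(\nabla)f=P(\nabla)(x_if)$ for any smooth $f$. Using (3.2) once more gives (3.5). ∎

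We extend $\mathcal D_i$ to smooth functions through their Taylor series. Then
$$\mathcal R[K{:}\Omega]=\mathcal R\big[Q_{\mu\nu}h_{\rm S}^{\mu\nu}+D_0\,\zeta^0+D_k\,\zeta^k\big],\tag{3.6}$$
where
$$Q_{\mu\nu}=(s\,\xi^0-\nabla\cdot\boldsymbol\xi)K_{\mu\nu}-\mathcal D_k(\xi^kK_{\mu\nu})+2K_{\rho(\mu}\partial_{\nu)}\xi^\rho,\tag{3.7}$$
$$
\begin{aligned}
D_0&=s\,K{:}H+2b\,K_{0\nu}H^{\nu0}+2\,\mathcal D_j(K_{0\nu}H^{\nu j}),\\
D_k&=-\mathcal D_k(K{:}H)-K{:}\partial_kH+2b\,K_{k\nu}H^{\nu0}+2\,\mathcal D_j(K_{k\nu}H^{\nu j}).
\end{aligned}\tag{3.8}
$$
By Lemma 1, these quantities are needed only modulo multiples of $r^2$. Both $\mathcal D_i$ and $\boldsymbol{\mathcal L}$ map such multiples to such multiples. On the quotient, the $\mathcal D_i$ commute and $\mathcal D_i\mathcal D_i=b^2$, since they are the adjoints of the $\partial_i$.

## IV. Practical implementation

### A. Algebra on the null cone

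Consider an ordered pair of moments. The moment $\mathrm A$, of rank $p$, supplies the regular field, with null vector $\boldsymbol\alpha$ and time derivative $a$. The moment $\mathrm B$, of rank $q$, supplies the singular field, with null vector $\boldsymbol\beta$ and time derivative $b$. Thus $s=-(a+b)$.

By homogeneity we may impose $\boldsymbol\alpha\cdot\boldsymbol\beta=\boldsymbol\beta\cdot\boldsymbol\gamma=\boldsymbol\gamma\cdot\boldsymbol\alpha=1$. We use the abbreviations
$$m=p+\ell,\qquad k=m-q,\qquad\bar p=p-1,\qquad\kappa=\frac{a^2}{2p+3},\qquad\bar\kappa=\frac{a^2}{2p+1}.$$

For $k=2j$, let $[\mathrm{AB}]_L$ be the STF product in which $\mathrm A$ carries $j$ free indices and $p-j$ indices are contracted between the two moments. For $k=2j+1$, let it be the STF part of $\varepsilon_{iab}\mathrm A_{a\cdots}\mathrm B_{b\cdots}$, again with $j$ free indices on $\mathrm A$.

With $\Xi=\mathbf x\cdot(\boldsymbol\alpha\times\boldsymbol\gamma)$, define
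$$e_{2j}=u^{p-j}v^{\ell-j},\qquad e_{2j+1}=\Xi\,e_{2j+2}.$$
The polynomial $e_k$ has degree $m-k=q$. At $\mathbf x=\boldsymbol\beta$ it equals $(-)^k\gamma_L[\mathrm{AB}]_L$, the functions of time being implicit.

Let $w_n=(\boldsymbol\beta\cdot\mathbf x)^n\psi^{\rm S}_n$, now built from $\mathrm B$. Equation (3.2) becomes
$$\mathcal R[g\,w_n]=\frac{n!}{2n+1}\,g_n(\boldsymbol\beta),\tag{4.1}$$
where $g_n$ is the part of $g$ of degree $n$. The singular parts of the fields (2.1) are
$$
\begin{aligned}
I:&\quad h^{00}_{\rm S}=-w_q,\qquad h^{0i}_{\rm S}=-b\beta_iw_{q-1},\qquad h^{ij}_{\rm S}=-b^2\beta_i\beta_jw_{q-2},\\
J:&\quad h^{0i}_{\rm S}=\frac{\mathcal L_iw_q}{q+1},\qquad h^{ij}_{\rm S}=\frac{2qb}{q^2-1}\,\beta_{(i}\mathcal L_{j)}w_{q-1},\\
W:&\quad\zeta^0=w_q,\qquad X:\ \boldsymbol\zeta=-\nabla w_q,\qquad Y:\ \boldsymbol\zeta=\boldsymbol\beta\,w_{q-1},\qquad Z:\ \boldsymbol\zeta=-\frac{\boldsymbol{\mathcal L}w_q}{q+1}.
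\end{aligned}
$$
Introduce the vectors $\mathbf Q_0=(Q_{0i})$ and $\mathbf Q_r=(x_jQ_{ij})$. By (3.1), (3.5) and (4.1), the residue (3.6) of these fields is $q!$ times the part of degree $q$, taken at $\mathbf x=\boldsymbol\beta$, of
$$
\begin{aligned}
\mathcal P_I&=-\frac{Q_{00}}{2q+1}-\frac{2b\;\mathbf x\cdot\mathbf Q_0}{q(2q-1)}-\frac{b^2\,\mathbf x\cdot\mathbf Q_r}{q(q-1)(2q-3)},\\
\mathcal P_J&=-\frac2{q+1}\Big[\frac{\boldsymbol{\mathcal L}\cdot\mathbf Q_0}{2q+1}+\frac{b\;\boldsymbol{\mathcal L}\cdot\mathbf Q_r}{(q-1)(2q-1)}\Big],\\
\mathcal P_W&=\frac{D_0}{2q+1},\quad\ \mathcal P_X=-\frac{\boldsymbol{\mathcal D}\cdot\mathbf D}{2q+1},\quad\ \mathcal P_Y=\frac{\mathbf x\cdot\mathbf D}{q(2q-1)},\quad\ \mathcal P_Z=\frac{\boldsymbol{\mathcal L}\cdot\mathbf D}{(q+1)(2q+1)}.
\end{aligned}\tag{4.2}
$$
For $q\leqslant1$, the terms coming from absent components of $h_{\rm S}$ are omitted.

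The identities and tables below hold modulo $r^2$. Put $\mathcal T=-\boldsymbol\alpha\cdot\boldsymbol{\mathcal D}$. For $g=u^iv^j$ and $n=i+j$, Eq. (3.5) gives
$$
\begin{aligned}
\mathcal Tg&=\frac{g}{2n+1}\Big[\frac{j(2j-1)}v+b^2u\Big],\\
\mathcal T(\mathbf xg)&=\frac g{2n+3}\Big[(2j+1)\boldsymbol\alpha-\frac{2ju}v\,\boldsymbol\gamma+\Big(\frac{j(2j+1)}v+b^2u\Big)\mathbf x\Big].
\end{aligned}\tag{4.3}
$$
Cross products of the second line with $\boldsymbol\alpha$ or $\boldsymbol\gamma$ give the action of $\mathcal T$ on multiples of $\mathbf y$ or $\mathbf z$. For any homogeneous $g$ of degree $n$ we also have
$$
\begin{gathered}
\boldsymbol{\mathcal D}\cdot(\mathbf xg)=-(n+1)g,\qquad\boldsymbol{\mathcal D}\cdot(\mathbf yg)=\boldsymbol{\mathcal L}\cdot(\boldsymbol\alpha g)=-\mathbf y\cdot\nabla g,\qquad\boldsymbol{\mathcal D}\cdot(\mathbf zg)=-\mathbf z\cdot\nabla g,\\
\boldsymbol{\mathcal L}\cdot(\mathbf yg)=-(n+2)ug,\qquad\mathbf y\cdot\nabla\Xi=u,\qquad\Xi^2=2uv,\\
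v\,\mathbf y+u\,\boldsymbol\gamma\times\mathbf x=\Xi\,\mathbf x,\qquad\Xi\,\mathbf y=u(v\boldsymbol\alpha-u\boldsymbol\gamma+\mathbf x).
\end{gathered}\tag{4.4}
$$
The scalars $\Gamma_k=\mathcal T(e_k/u)$ are
$$\Gamma_0=\frac{\ell(2\ell-1)e_2+b^2e_0}{2m-1},\qquad\Gamma_1=\frac{(\ell-1)(2\ell-1)e_3+b^2e_1}{2m-3},\qquad\Gamma_2=\frac{(\ell-1)(2\ell-3)e_4+b^2e_2}{2m-5}.$$
These rules give the three projections required by (4.2) for every vector that will occur.

**Table I.** The basic vectors and their projections.

| $\mathbf V$ | $\mathbf x\cdot\mathbf V$ | $\boldsymbol{\mathcal L}\cdot\mathbf V$ | $-\boldsymbol{\mathcal D}\cdot\mathbf V$ |
|---|---|---|---|
| $\mathbf x\,e_k$ | $0$ | $0$ | $(m+1-k)e_k$ |
| $\boldsymbol{\mathcal D}e_k$ | $-\frac{(m-k)(2m-2k-1)}{2m-2k+1}e_k$ | $0$ | $-b^2e_k$ |
| $\mathbf V_\alpha=\boldsymbol\alpha e_0/u$ | $e_0$ | $-\ell e_1$ | $\Gamma_0$ |
| $\mathbf T=\mathcal T(\mathbf xe_0/u)$ | $\frac{1}{2m+1}e_0$ | $-\ell e_1$ | $m\Gamma_0$ |
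| $\mathbf T'=\boldsymbol\alpha\,\mathcal T(e_0/u^2)$ | $\frac{2m-1}{2m-3}\Gamma_0$ | $-\ell\Gamma_1$ | $\frac{\ell(2\ell-1)\Gamma_2+b^2\Gamma_0}{2m-3}$ |
| $\mathbf V_\Xi=(v\boldsymbol\alpha-u\boldsymbol\gamma+\mathbf x)e_2$ | $0$ | $-me_1$ | $(2\ell-1)e_2$ |
| $\mathbf V_y=\mathbf ye_0/u$ | $0$ | $-(m+1)e_0$ | $\ell e_1$ |
| $\mathbf V_z=\mathbf zu^p$ | $0$ | $(m+1)e_0$ | $pe_1$ |
| $\mathbf E=\boldsymbol\alpha e_1/u$ | $e_1$ | $-(2\ell-1)e_2$ | $\Gamma_1$ |
| $\mathbf T_y=\mathcal T(\mathbf V_y/u)$ | $\frac{2\ell}{2m-1}e_1$ | $-(m+1)\Gamma_0$ | $\ell\Gamma_1$ |
| $\mathbf T_z=\mathcal T(\mathbf V_z/u)$ | $-\frac{2\ell-1}{2m-1}e_1$ | $(m+1)\Gamma_0-(2\ell-1)e_2$ | $\bar p\,\Gamma_1$ |

We also set $\mathbf N=\bar p\,\mathbf V_\alpha-\ell\,\mathbf V_\Xi+(2\ell-1)\,\mathbf xe_2$. For $p\leqslant1$, every entry that would contain a negative power of $u$ comes with a vanishing coefficient in what follows.

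From each regular field we remove a factor $4\lambda_{\rm A}$, where
$$
\lambda_X=-\lambda_W=\frac{(-)^pa^{2p+1}}{p!\,(2p+1)!!},\qquad\lambda_I=\lambda_Y=\frac{(-)^pa^{2p-1}}{p!\,(2p-1)!!},\qquad\lambda_Z=a\lambda_J=\frac p{p+1}\,\lambda_X .\tag{4.5}
$$

### B. Couplings to a singular source moment

With the normalization (4.5), the regular gauge vectors are
$$W:\ \xi^0=u^p\tau_p,\qquad X:\ \boldsymbol\xi=\nabla(u^p\tau_p),\qquad Y:\ \boldsymbol\xi=\boldsymbol\alpha u^{p-1}\tau_{p-1},\qquad Z:\ \boldsymbol\xi=\mathbf yu^{p-1}\tau_p .$$
The vector of type $X$ equals $p$ times that of type $Y$ plus $\kappa$ times the auxiliary vector
$$\hat X:\quad\boldsymbol\xi=\Big(\mathbf xu^p-\frac p{2p+1}\,r^2\boldsymbol\alpha u^{p-1}\Big)\tau_{p+1}.$$
We insert these vectors in (3.7), differentiating before dropping multiples of $r^2$. Terms of $\mathbf Q_0$ and $\mathbf Q_r$ parallel to $\mathbf x$ do not contribute to (4.2) and are omitted. The result is Table II.

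**Table II.** The row for $X$ is $p$ times the row for $Y$ plus $\kappa$ times the row for $\hat X$.

| Kernel | $\mathrm A$ | $Q_{00}$ | $\mathbf Q_0$ | $\mathbf Q_r$ |
|---|---|---|---|---|
| mass | $W$ | $(a-b)e_0$ | $p\mathbf V_\alpha$ | $0$ |
| mass | $Y$ | $(2as_1-\bar\kappa)e_0+\Gamma_0$ | $s_1\mathbf T+(a+\bar ps_1)\mathbf V_\alpha$ | $2\bar p\,\mathbf V_\alpha$ |
| mass | $\hat X$ | $\big(\ell-1-\frac1{2p+1}\big)e_0$ | $0$ | $0$ |
| mass | $Z$ | $\ell e_1$ | $a\mathbf V_y$ | $\bar p\,\mathbf V_y$ |
| current | $W$ | $0$ | $-b\mathbf V_z$ | $p\mathbf V_z$ |
| current | $Y$ | $2ae_1$ | $\mathbf T_z+\bar p\,\mathbf E+(as_3-\bar\kappa)\mathbf V_z$ | $s_3\big(\bar p+\frac3{2m+1}\big)\mathbf V_z$ |
| current | $\hat X$ | $0$ | $\big(\ell-\frac1{2p+1}\big)\mathbf V_z$ | $0$ |
| current | $Z$ | $2ae_0$ | $\mathbf N$ | $0$ |

### C. Couplings to a singular gauge moment

For $\mathrm A\in\{I,W,X,Y\}$, which we call the even case, the normalized regular metric has the form
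$$
\begin{aligned}
H^{00}&=h_0u^p,\qquad H^{0i}=(h_1+\tfrac12h_1'r^2)\,\alpha_iu^{p-1}+h_2x_iu^p,\\
H^{ij}&=(h_3+\tfrac12h_3'r^2)\,\alpha_i\alpha_ju^{p-2}+2h_4\alpha_{(i}x_{j)}u^{p-1}+(h_5\delta_{ij}+h_6x_ix_j)u^p,
\end{aligned}
$$
up to further multiples of $r^2$. Those can enter (3.8) only through $K{:}\partial_kH$. There they are multiplied by $\mathbf x\cdot\mathbf x$ or $\mathbf x\cdot\mathbf z$ and drop out, except in the combination $H^{00}+H^{ii}$. This combination is exactly $\sigma u^p\tau_p$, with $\sigma=h_0+2h_4+3h_5$. Equations (2.1)–(2.2) give the coefficients in Table III.

**Table III.** Regular metrics in the even case. The row $I$ applies for $p\geqslant2$.

| $\mathrm A$ | $h_0$ | $h_1$ | $h_1'$ | $h_2$ | $h_3$ | $h_3'$ | $h_4$ | $h_5$ | $h_6$ |
|---|---|---|---|---|---|---|---|---|---|
| $I$ | $\bar\kappa$ | $-a$ | $-a\bar\kappa$ | $0$ | $2p-1$ | $a^2$ | $0$ | $0$ | $0$ |
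| $W$ | $-a$ | $p$ | $p\kappa$ | $\kappa$ | $0$ | $0$ | $0$ | $-a$ | $0$ |
| $X$ | $a^2$ | $-pa$ | $-pa\kappa$ | $-a\kappa$ | $2p\bar p$ | $2p\bar p\kappa$ | $2p\kappa$ | $-(2p+1)\kappa$ | $\frac{2a^2\kappa}{2p+5}$ |
| $Y$ | $\bar\kappa$ | $-a$ | $-a\bar\kappa$ | $0$ | $2\bar p$ | $2\bar p\bar\kappa$ | $\bar\kappa$ | $-\bar\kappa$ | $0$ |

For $\mathrm A\in\{J,Z\}$, the odd case, we have $H^{00}=H^{ii}=0$ and
$$H^{0i}=(o_1+\tfrac12o_1'r^2)\,y_iu^{p-1},\qquad H^{ij}=(2o_2+o_2'r^2)\,\alpha_{(i}y_{j)}u^{p-2}+2o_3\,x_{(i}y_{j)}u^{p-1},$$
with
$$(o_1,o_1',o_2,o_2',o_3)=\begin{cases}(-a,\,-a\kappa,\,2p+1,\,a^2,\,0)&\text{for }J\ (p\geqslant2),\\ (-a,\,-a\kappa,\,\bar p,\,\bar p\kappa,\,\kappa)&\text{for }Z.\end{cases}$$

In each of the four cases below we first list the contractions of $H$. We then give the value of (3.8), obtained from them with (4.4).

*Mass kernel, even case.* With $\Phi=\sigma+2s_1h_1+s_2h_3$,
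$$K{:}H=\Phi e_0,\qquad v^\ell\,\mathbf x\cdot H=h_3\mathbf V_\alpha+(h_4+h_5)\mathbf xe_0,$$
$$K{:}\nabla H=[p\sigma+2\bar ps_1h_1+(p-2)s_2h_3]\mathbf V_\alpha+[\kappa\sigma+2s_1(h_1'+h_2)+s_2(h_3'+2h_4)]\mathbf xe_0,$$
where $\mathbf x\cdot H$ denotes the vector $x_iH^{ij}$. Hence
$$
\begin{aligned}
D_0={}&\big\{s\Phi+2b(h_0+s_1h_1)-2(m+1)[h_2+s_1(h_4+h_5)]\big\}e_0-2(h_1+s_1h_3)\Gamma_0,\\
\mathbf D={}&(2h_5-\Phi)\boldsymbol{\mathcal D}e_0-K{:}\nabla H-2(s_1h_1+s_2h_3+h_4)\mathbf T-2h_3\mathbf T'+2(bh_1-mh_4)\mathbf V_\alpha\\
&+2\big\{b(s_1h_0+s_2h_1+h_2)-(m+2)[s_1h_2+s_2(h_4+h_5)+h_6]\big\}\mathbf xe_0 .
\end{aligned}\tag{4.6}
$$

*Mass kernel, odd case.* Here
$$K{:}H=0,\qquad v^\ell\,\mathbf x\cdot H=o_2\mathbf V_y,\qquad K{:}\nabla H=-2(s_1o_1+s_2o_2)\mathbf V_y .$$
Hence
$$
\begin{aligned}
D_0&=-2\ell(o_1+s_1o_2)e_1,\\
\mathbf D&=2[bo_1-(m+2)o_3]\mathbf V_y-2\ell(s_1o_1+s_2o_2+o_3)\mathbf xe_1-2o_2(\ell\,\mathbf E+\mathbf T_y).
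\end{aligned}\tag{4.7}
$$

*Current kernel, even case.* With $\Phi=h_1+s_3h_3$,
$$K{:}H=2\Phi e_1,\qquad\mathbf z\cdot H=h_3\mathbf E+h_4\mathbf xe_1+h_5\mathbf V_z,$$
$$K{:}\nabla H=2(\bar p\Phi-s_3h_3)\mathbf E+2[h_1'+s_3(h_3'+h_4)]\mathbf xe_1+2(h_2+s_3h_4)\mathbf V_z .$$
Hence
$$
\begin{aligned}
D_0={}&2(ss_3h_3-ah_1-mh_4-ph_5)e_1-2h_3\Gamma_1,\\
\mathbf D={}&-2\Phi(\boldsymbol{\mathcal D}e_1+\mathbf T_z+\bar p\,\mathbf E)-2s_3h_3(\mathbf T_y+\mathbf T_z-\mathbf E)\\
&+2\big\{b(h_0+s_3h_1)-(m+2)[h_2+s_3(h_4+h_5)]\big\}\mathbf V_z\\
&-2\big\{h_1'+s_3[h_3'-bh_1+(m+2)h_4+ph_5]\big\}\mathbf xe_1 .
\end{aligned}\tag{4.8}
$$

*Current kernel, odd case.* With $\Phi=o_1+s_3o_2$,
$$K{:}H=2\Phi e_0,\qquad\mathbf z\cdot H=o_2(\mathbf V_\alpha+\mathbf V_\Xi)+o_3\mathbf xe_0,$$
$$K{:}\nabla H=2(po_1+\bar ps_3o_2)\mathbf V_\alpha-2(o_1+2s_3o_2)\mathbf V_\Xi+2[o_1'+s_3(o_2'+o_3)]\mathbf xe_0 .$$
Hence
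$$
\begin{aligned}
D_0={}&2[ss_3o_2-ao_1-(m+1)o_3]e_0-2o_2[\Gamma_0+(2\ell-1)e_2],\\
\mathbf D={}&-2\Phi(\boldsymbol{\mathcal D}e_0+\mathbf N)-2s_3o_2[\mathbf T-\mathbf V_\alpha+(2\ell-1)\mathbf xe_2]\\
&-2\big\{o_1'+s_3[o_2'-bo_1+(m+3)o_3]\big\}\mathbf xe_0 .
\end{aligned}\tag{4.9}
$$

Table I turns Table II and Eqs. (4.6)–(4.9) into the six quantities (4.2). Each is a linear combination of $e_0,\dots,e_4$. Let $\mathcal P_{\mathrm B,k}$ be the coefficient of $e_k$ in $\mathcal P_{\rm B}$, taken at $q=p+\ell-k$. Restoring the factors $4\lambda_{\rm A}$ and $4/q!$ in (3.4), we obtain the complete quadratic relation:
$$
\boxed{\begin{aligned}
M_{2\,L}&=4(2\ell+1)\sum_{\mathrm A,\mathrm B}\sum_p\sum_{k=0}^4(-)^k\,\lambda_{\rm A}\,\mathcal P^{\rm mass}_{\mathrm B,k}\,[\mathrm{AB}]_L,\\
S_{2\,L}&=2(2\ell+1)\sum_{\mathrm A,\mathrm B}\sum_p\sum_{k=0}^3(-)^k\,\lambda_{\rm A}\,\mathcal P^{\rm current}_{\mathrm B,k}\,[\mathrm{AB}]_L .
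\end{aligned}}\tag{4.10}
$$
The first sum runs over ordered pairs of families, at least one of which is a gauge family. Each coefficient is a polynomial in $a$ and $b$, and $a^ib^j[\mathrm{AB}]_L$ means $[\mathrm A^{(i)}\mathrm B^{(j)}]_L$. The range of $k$ is the selection rule announced in Sec. I.

### D. Post-Newtonian expansion

We restore $c$ by dimensional analysis, as in [6,9]. Call *weight* the length dimension of a moment. At rank $p$, the weights are as follows.

| Family | $I$ | $J$ | $W$ | $Y$ | $Z$ | $X$ |
|---|---|---|---|---|---|---|
| Weight | $p$ | $p+1$ | $p+2$ | $p+2$ | $p+3$ | $p+4$ |

Consider a product of $n$ moments of total weight $w$, occurring in a canonical moment of weight $w_0$. It carries the factor $G^{n-1}/c^{N}$, with
$$N=3(n-1)+w-w_0 .$$
The parity of a moment is $(-)^{\rm weight}$, so $w-w_0$ is even. The product contains a gauge moment, and its ranks add up to at least $\ell$. Hence $w\geqslant\ell+2>w_0$, and so $w-w_0\geqslant2$.

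Cubic terms therefore have even $N\geqslant8$, and terms with $n\geqslant4$ have $N\geqslant11$. It follows that (4.10) gives the entire relation at orders $c^{-5}$, $c^{-7}$ and $c^{-9}$, for every $\ell\geqslant2$.

The new terms of (1.2) are those of (4.10) with $\ell=2$ and $w=8$. The new terms of (1.3) and (1.4) are those with $w=7$. In all three equations each product is written in the order $\mathrm A\mathrm B$, so that its coefficient can be compared directly with (4.10).

As an example, take $\mathrm A=I_{ab}$ and $\mathrm B=W_{ijab}$ in $M_{ij}$. Then $p=2$, $m=q=4$, $k=0$ and $\lambda_I=a^3/6$. By (4.6), the coefficient of $e_0$ in $D_0$ is
$$\frac{a^2(b-a)}5-\frac{4a^2(a+b)}3-\frac{(a+b)^3}2+\frac{2b^2(3a+2b)}7=-\frac{61}{30}a^3-\frac{79}{30}a^2b-\frac9{14}ab^2+\frac1{14}b^3 .$$
Multiplication by $5\lambda_I/9$ gives the four coefficients $-\frac{61}{324}$, $-\frac{79}{324}$, $-\frac5{84}$ and $\frac5{756}$ in (1.2).

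The lower orders test the general formula. For $\ell=2$, $w\leqslant6$ and $I_i=0$, the non-zero values of $5(-)^k\lambda_{\rm A}\mathcal P^{\rm mass}_{\mathrm B,k}$ are listed in Table IV.

**Table IV.** The 2.5PN and 3.5PN couplings in $M_{ij}$. Subscripts denote ranks.

| $\mathrm A,\mathrm B$ | Coefficient | $\mathrm A,\mathrm B$ | Coefficient | $\mathrm A,\mathrm B$ | Coefficient |
|---|---|---|---|---|---|
| $W_0,I_2$ | $a^2-ab$ | $W_0,Y_2$ | $2a^2$ | $Z_1,I_2$ | $-\frac13a^3$ |
| $W_1,I_3$ | $-\frac5{21}a^4+\frac1{63}a^3b$ | $Y_1,I_3$ | $-\frac{25}{21}a^3-\frac{22}{63}a^2b+\frac5{63}ab^2$ | $I_2,W_2$ | $\frac67a^4+\frac47a^3b$ |
| $W_1,J_2$ | $-\frac49a^3$ | $Y_2,I_2$ | $-\frac17a^3$ | $I_2,Y_2$ | $-a^3$ |
| $W_0,W_2$ | $2a^3+2a^2b$ | $Y_1,J_2$ | $\frac49a^2-\frac89ab$ | $I_2,Z_1$ | $-a^3$ |
| $W_1,W_1$ | $-\frac43a^3$ | $Y_1,W_1$ | $-4a^2$ | $I_2,X_0$ | $-2a^3$ |

These reproduce all 22 quadratic coefficients in Eq. (1.1) of [8], with no additional term. The $1/c^5$ terms of (1.3) and (1.4) also follow from (4.10), and they agree with [5].

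## Appendix A: The extraction formulas in STF form

Equation (3.26) of [8] decomposes $U^{\mu\nu}$ into ten families of STF tensors. In the notation of that paper, its Eq. (3.27) reads
$$M_{2\,L}=-\frac{(-)^\ell\ell!}4\big[A_L+4\dot B_L+3\ddot E_L+3F_L+G_L\big],\qquad S_{2\,L}=\frac{(-)^\ell(\ell+1)!}{4\ell}\Big[D_L+\frac12\dot H_L\Big].$$
Comparing the two expansions of $U^{00}$ and of $U^{aa}$ gives
$$(-)^\ell\ell!\,A_L=\mathcal F^{00}_L,\qquad(-)^\ell\ell!\,(\ddot E_L+3F_L+G_L)=\mathcal F^{aa}_L .$$
Next we contract the part of $U^{0a}$ of multipolarity $\ell+1$, and the part of $U^{ab}$ of multipolarity $\ell+2$. This gives
$$(-)^{\ell+1}(\ell+1)!\,B_L=\frac{2\ell+1}{2\ell+3}\,\mathcal F^{0a}_{aL},\qquad(-)^\ell(\ell+2)!\,E_L=\frac{2\ell+1}{2\ell+5}\,\mathcal F^{ab}_{abL}.$$
Finally, the contractions with the Levi-Civita symbol give
$$\frac{(-)^{\ell+1}(\ell+1)!}\ell\,D_L=\varepsilon_{ab\langle i_\ell}\mathcal F^{0b}_{L-1\rangle a},\qquad\frac{(-)^\ell(\ell+1)!}\ell\,H_L=\frac{2(2\ell+1)}{(\ell+2)(2\ell+3)}\,\varepsilon_{ab\langle i_\ell}\mathcal F^{bd}_{L-1\rangle ad}.$$
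Substituting these six relations yields (2.5).

## Appendix B: Verification by direct angular integration

The residue of a given coupling can be computed without Lemma 2 or Table I. One uses the series (2.2) and the spherical average
$$\big\langle u^i(\boldsymbol\beta\cdot\mathbf x)^jv^k\big\rangle=\frac{i!\,j!\,k!\;r^{2n}}{(2n+1)!!\,(n-i)!\,(n-j)!\,(n-k)!},\qquad 2n=i+j+k .$$
The average vanishes if $n$ is not an integer or is smaller than one of $i,j,k$.

We illustrate this on the coupling $I_{ia}\times X_{ja}$ in (1.2). Omitting the two factors $4/2!$, the fields are $\boldsymbol\zeta=-\nabla w_2$ and, to leading order in $r^2$,
$$H^{00}=\tfrac1{15}a^5u^2,\qquad H^{0i}=-\tfrac13a^4\alpha_iu,\qquad H^{ij}=a^3\alpha_i\alpha_j .$$
Let $f=\boldsymbol\alpha\cdot\boldsymbol\zeta$. Terms containing $\mathbf x\cdot\boldsymbol\zeta$ or $\nabla\cdot\boldsymbol\zeta$ reduce to $w_2$ times a polynomial of degree at least four, and have no residue. Using (3.1), the components of $\omega[\zeta,H]$ can be replaced under $\mathcal R[v^2\,\cdot\,]$ by
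$$\omega^{00}+\omega^{ii}\to a^3\Big[2\,\boldsymbol\alpha\cdot\nabla f-\Big(\frac{2a^2}{15}+\frac{2ab}3\Big)uf\Big],\qquad x_i\omega^{0i}\to\frac53a^4uf,\qquad x_ix_j\omega^{ij}\to-8a^3uf .$$
The angular formula gives
$$\mathcal R[v^2uf]=\frac{12}{35},\qquad\mathcal R[v^2\,\boldsymbol\alpha\cdot\nabla f]=-\frac8{35}\,b^2 .$$
By (1.1), the contribution to the braces in (1.2) is
$$\frac54a^3\Big\{-\frac{12}{35}\Big[\frac{2a^2}{15}+\frac{2ab}3+\frac{20}9a(a+b)+\frac43(a+b)^2\Big]-\frac{16}{35}b^2\Big\}=-\frac{166}{105}a^5-\frac{50}{21}a^4b-\frac87a^3b^2 .$$
This agrees with the value obtained from (4.6), Table I and (4.10).

## References

[1] L. Blanchet and T. Damour, Phil. Trans. R. Soc. Lond. A **320**, 379 (1986).

[2] L. Blanchet, Living Rev. Relativ. **27**, 4 (2024), arXiv:1310.1528.

[3] L. Blanchet, Class. Quantum Grav. **15**, 1971 (1998), arXiv:gr-qc/9801101.

[4] L. Blanchet, Phys. Rev. D **54**, 1417 (1996).

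[5] L. Blanchet, G. Faye, B. R. Iyer and S. Sinha, Class. Quantum Grav. **25**, 165003 (2008), arXiv:0802.1249.

[6] G. Faye, S. Marsat, L. Blanchet and B. R. Iyer, Class. Quantum Grav. **29**, 175004 (2012), arXiv:1204.1043.

[7] G. Faye, L. Blanchet and B. R. Iyer, Class. Quantum Grav. **32**, 045016 (2015), arXiv:1409.3546.

[8] L. Blanchet, G. Faye and F. Larrouturou, Class. Quantum Grav. **39**, 195003 (2022), arXiv:2204.11293.

[9] L. Blanchet, G. Faye, Q. Henry, F. Larrouturou and D. Trestini, Phys. Rev. D **108**, 064041 (2023), arXiv:2304.11186.

[10] L. Blanchet, G. Faye, E. Seraille and D. Trestini, arXiv:2601.06743.

[11] G. Brunello, S. De Angelis, D. A. Kosower, R. Roiban and F. Teng, arXiv:2612.18886.

[12] D. Bini, T. Damour and A. Geralico, arXiv:2604.21522 and arXiv:2609.11835.

[13] P. A. M. Dirac, Proc. R. Soc. Lond. A **167**, 148 (1938).

[14] L. Blanchet and T. Damour, Phys. Rev. D **37**, 1410 (1988); L. Blanchet, Class. Quantum Grav. **15**, 89 (1998), arXiv:gr-qc/9710037.

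[15] V. Bargmann and I. T. Todorov, J. Math. Phys. **18**, 1141 (1977).

[16] K. S. Thorne, Rev. Mod. Phys. **52**, 299 (1980).

[17] T. Damour and B. R. Iyer, Phys. Rev. D **43**, 3259 (1991).
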